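\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{hyperref}
\newtheorem{dref}{Definition}[section]
\newtheorem{lemma}[dref]{Lemma}
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newtheorem{remark}[dref]{Remark}
\newtheorem{cor}[dref]{Corollary}
\newenvironment{proof}{\par\noindent{{\bf Proof.}}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\LL}{{\bf L}}
\newcommand{\OO}{{\cal O}}

\title{Inverse scattering with one incident and one outgoing direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Schr\"odinger operators on $\R^3$ whose potential is bounded and
equal to a known inverse square tail near infinity. For almost every
quadratic angular profile of the tail and almost every pair of directions,
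we prove that the scattering amplitude for this single pair, as a function
of the energy, determines the potential everywhere. Its modulus is already
enough, and one backscattering direction will do. For isotropic non-zero
tails, where symmetry forbids such a statement, the amplitude for any one
pair determines the symmetrized potential on the scattering plane.

\medskip\centerline{\bf R\'esum\'e}
Nous \'etudions des potentiels born\'es sur $\R^3$, \'egaux pr\`es de
l'infini \`a une fonction connue, homog\`ene de degr\'e $-2$. Pour presque
tout profil angulaire quadratique et presque tout couple de directions, le
module de l'amplitude de diffusion, vu comme fonction de l'\'energie,
d\'etermine le potentiel. Pour un profil constant non nul, l'amplitude
d\'etermine le potentiel sym\'etris\'e dans le plan de diffusion.
\end{abstract}

\tableofcontents

\section{Introduction}\label{int}

We are concerned here with the recovery of a potential from a small part of
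its scattering data. Let us begin with the two classical questions of this
kind, the backscattering problem and the fixed angle problem.

Let $V$ be real and bounded on $\R^3$, with $V=\OO(|x|^{-2})$. Write $x=ry$,
$y\in S^2$. For $k>0$ and $g\in C^\infty(S^2)$ there is a unique solution of
\begin{equation}\label{int.1}
(-\Delta+V-k^2)u=0,\qquad
u=r^{-1}\big(e^{ikr}S(k)g-e^{-ikr}g\big)+o(r^{-1}),
\end{equation}
with the remainder understood in $L^2(S^2)$. This defines the scattering
matrix $S(k)$. When $V=0$ it is the antipodal map ${\cal P}g(y)=g(-y)$. The
scattering amplitude with incident direction $\omega$ and outgoing direction
$\theta\ne\omega$ is given in terms of the kernel of $S(k)$ by
\begin{equation}\label{int.2}
f(k,\theta,\omega)=\frac{2\pi}{ik}S(k;\theta,-\omega).
\end{equation}

The whole of $f$ determines $V$, by the high energy argument of \cite{Fa}.
The backscattering problem asks if $f(k,-\omega,\omega)$, known for all
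$k,\omega$, is enough. The fixed angle problem asks the same for
$f(k,\theta,\omega_0)$, known for all $k,\theta$. For backscattering, local
uniqueness near generic potentials was obtained in \cite{ER,St,MU}, and
uniqueness when the difference of the potentials has controlled angular
derivatives in \cite{RU}. For fixed angle data, generic and small potentials
were treated in \cite{St,BCL}, and it was shown in \cite{RS} that two
opposite incident directions determine a smooth compactly supported
potential. Convex supports are recovered from either set of data under a
sign condition in \cite{HZZZ}. For general compactly supported potentials
both problems are regarded as open, see \cite{RU,Me}. Results where only the
modulus of the field or of the amplitude is measured, with many sources or
with known reference scatterers, are given in \cite{Kl,No}. Homogeneous
terms at infinity were recovered in \cite{JS,WY} from the forward
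singularity at one energy.

We shall answer both questions for potentials with a suitable known tail,
and we shall only use {\sl one} value of $(\theta,\omega)$. Assume that
\begin{equation}\label{int.3}
V\in L^\infty(\R^3;\R),\qquad V(x)=\frac{a(x/|x|)}{|x|^2}\ \hbox{ for }|x|
\hbox{ large},
\end{equation}
where $a\in C^\infty(S^2;\R)$ satisfies
\begin{equation}\label{int.4}
A:=-\Delta_{S^2}+\tfrac14+a>0 .
\end{equation}
This holds for instance when $|a|<1/4$. Let $\nu_1^2\le\nu_2^2\le\dots$,
$\nu_i>0$, be the eigenvalues of $A$, repeated according to multiplicity,
and let $Y_i$ be a corresponding real orthonormal basis. The kernel of
$e^{-i\pi\sqrt A}$ is smooth away from pairs of antipodal points, by
propagation of singularities. For $\theta\ne\omega$ we put
\begin{equation}\label{int.5}
p=\theta,\qquad p'=-\omega,\qquad \sigma=i\,e^{-i\pi\sqrt A}(p,p').
\end{equation}
Then $2\pi\sigma/(ik)$ is the amplitude of the homogeneous potential
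$a/r^2$.

\begin{dref}\label{int1}
We call $a$ non-resonant if it is even and $1,\nu_1,\nu_2,\dots$ are
linearly independent over ${\bf Q}$. The pair $(\theta,\omega)$,
$\theta\ne\omega$, is then called admissible if
\begin{equation}\label{int.6}
c_{ij}:=Y_i(p)Y_j(p')+Y_j(p)Y_i(p')\ne0\quad\hbox{for all }i,j.
\end{equation}
\end{dref}

Throughout, $E\subset\,]0,\infty[$ is a set with an accumulation point in
$]0,\infty[$, and $f_1,f_2$ are the amplitudes of two potentials $V_1,V_2$
which satisfy (\ref{int.3}) with the same $a$. We can now state our
principal result.

\begin{theo}\label{int2}
Let $a$ be non-resonant and let $(\theta,\omega)$ be an admissible pair.
\begin{itemize}
\item[1)] If $f_1(k,\theta,\omega)=f_2(k,\theta,\omega)$ for $k\in E$, then
$V_1=V_2$ almost everywhere.
\item[2)] If $\sigma\ne0$, the same conclusion follows from
$|f_1(k,\theta,\omega)|=|f_2(k,\theta,\omega)|$, $k\in E$.
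\end{itemize}
\end{theo}

The assumptions only involve the tail and the two directions. The unknown
part of the potential need not be small, smooth, symmetric or generic, and
the size of its support need not be known. The assumptions are easy to
fulfil, even with very weak tails.

\begin{prop}\label{int3}
Let $a(y)=\langle My,y\rangle$, where $M$ is a real symmetric $3\times3$
matrix such that (\ref{int.4}) holds. For almost every such $M$, the
function $a$ is non-resonant, almost every pair $(\theta,\omega)$ is
admissible with $\sigma\ne0$, and so is $(-\omega,\omega)$ for almost every
$\omega$.
\end{prop}

\begin{cor}\label{int4}
For almost every such $M$ and almost every $\omega$, the backscattering
cross section $|f(k,-\omega,\omega)|^2$, $k\in E$, in the single direction
$\omega$ determines any potential satisfying (\ref{int.3}).
\end{cor}

When $a$ is constant there is an obstruction. Let $\Gamma$ be the group of
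orthogonal maps which preserve the set $\{p,p'\}$. The kernel of $S(k)$ is
symmetric, so $V$ and $V\circ h$ have the same amplitude at
$(\theta,\omega)$ for every $h\in\Gamma$. Let $V^\sharp$ be the average of
$V$ over $\Gamma$. Our second result has no arithmetic or genericity
assumption.

\begin{theo}\label{int5}
Let $a>-1/4$ be a non-zero constant, let $V_1,V_2$ be smooth, and let
$\theta\ne\omega$. If $f_1(k,\theta,\omega)=f_2(k,\theta,\omega)$ for
$k\in E$, then $V_1^\sharp=V_2^\sharp$ on every plane through $0$ that
contains $\theta$ and $\omega$. In particular, $V_1=V_2$ on the line
$\R(\theta-\omega)$.
\end{theo}

Thus $V$ is determined by any family of pairs for which the union of the
lines $\R(\theta-\omega)$ is dense. Backscattering data and fixed angle data
are two such families.

\begin{remark}\label{int6}{\rm
We do not settle the backscattering or the fixed angle problem for compactly
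supported potentials. When $a=0$ the conclusions of both theorems are false,
because $f(k,\theta,\omega)$ does not change if $V$ is translated
orthogonally to $\theta-\omega$. Our proofs use analytic continuation in $k$
and give no stability estimate.}
\end{remark}

We shall exploit the branching of the amplitude at $k=0$. That inverse power
tails produce non-analytic threshold behavior is classical, see \cite{OSR}.
Algebraic relations between the values of a scattering matrix on different
sheets are also known, see \cite{CH} for the even dimensional Euclidean
case. Theorem \ref{int2} is proved in Sections \ref{he}--\ref{ep}, Theorem
\ref{int5} in Sections \ref{is} and \ref{ra}, and Proposition \ref{int3} in
Section \ref{pr}.

\section{Heuristics and some remarks about Bessel functions}\label{he}

It may seem strange that a function of one variable can determine a function
of three. To see the reason, treat $q=V-a/r^2$ as a small perturbation. The
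regular solutions for $q=0$ are $r^{-1/2}J_{\nu_i}(kr)Y_i(y)$, and to first
order in $q$ the change of $kf$ is a linear combination of the integrals
\[
\int q(ry)J_{\nu_i}(kr)J_{\nu_j}(kr)Y_i(y)Y_j(y)\,r\,dr\,dy ,
\]
with coefficients proportional to $c_{ij}$. Each integral is
$k^{\nu_i+\nu_j}$ times an entire function of $k^2$. After $m$ turns around
$k=0$ it has been multiplied by $e^{2\pi im(\nu_i+\nu_j)}$. If these
frequencies are distinct, we can separate the terms by averaging in $m$ and
read off the whole scattering matrix. We shall see that an exact version of
this argument holds for large $q$.

Let $\LL$ be the Riemann surface of the logarithm and write
$H_\nu=H_\nu^{(1)}$. We refer to \cite[Ch.~10]{DLMF} for the facts about
Bessel functions that we use. For $\nu\notin\Z$,
\begin{equation}\label{he.1}
H_\nu=\frac{J_{-\nu}}{i\sin\pi\nu}-bJ_\nu,\qquad
b=b(\nu)=\frac{e^{-i\pi\nu}}{i\sin\pi\nu}.
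\end{equation}
For $m\in\Z$, put
\begin{equation}\label{he.2}
t=e^{2\pi im\nu},\qquad \beta=b\,(t^2-1).
\end{equation}
Since $z^{\mp\nu}J_{\pm\nu}(z)$ is entire, we get
\begin{equation}\label{he.3}
J_\nu(ze^{2\pi im})=tJ_\nu(z),\qquad
H_\nu(ze^{2\pi im})=t^{-1}\big(H_\nu(z)-\beta J_\nu(z)\big).
\end{equation}
By continuity this remains true for $\nu\in\Z$, with $\beta=4m$. As
$z\to+\infty$,
\begin{equation}\label{he.4}
\sqrt{2\pi z}\,J_\nu(z)=\zeta e^{iz}+\bar\zeta e^{-iz}+o(1),\qquad
\sqrt{2\pi z}\,H_\nu(z)=2\zeta e^{iz}+o(1),
\end{equation}
where $\zeta=e^{-i\pi(\nu+1/2)/2}$.

The min-max principle shows that $\nu_i$ is at distance $\OO(1/\nu_i)$ from
$\frac12+\Z$. For such large $\nu$ the power series give
\[
J_{\pm\nu}(k)=\frac{(k/2)^{\pm\nu}}{\Gamma(1\pm\nu)}
\big(1+\OO(\nu^{-1})\big),
\]
locally uniformly for $k\in\LL$. Indeed, all the denominators
$(1\pm\nu)\cdots(s\pm\nu)$, $s\ge1$, have modulus $\ge\nu/C$. From
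(\ref{he.1}), the reflection formula for the Gamma function and the Cauchy
inequalities we obtain, for large $i$ and locally uniformly on $\LL$,
\begin{equation}\label{he.5}
|J_{\nu_i}(k)|+|J'_{\nu_i}(k)|+\frac1{|H_{\nu_i}(k)|}=\OO(\nu_i^{-\infty}),
\qquad \frac{kH'_{\nu_i}(k)}{H_{\nu_i}(k)}=-\nu_i+\OO(1).
\end{equation}

From now on $t,\beta,b,\zeta$ also denote the operators on $L^2(S^2)$
obtained by substituting $\sqrt A$ for $\nu$. They are diagonal in the basis
$(Y_i)$. Brackets $\langle\cdot,\cdot\rangle$ are bilinear, and an operator
is called smoothing if it maps ${\cal D}'(S^2)$ to $C^\infty(S^2)$.

\section{The scattering matrix on the logarithmic cover}\label{sm}

A dilation of $x$ and $k$ preserves (\ref{int.3}), so we may assume that
$V_1=V_2=a/r^2$ for $r\ge1/2$. Let $B$ be the unit ball. In this section $V$
is any real bounded potential equal to $a/r^2$ outside $B$.

We first recall some standard high energy facts, see \cite{Ag,Ya}. Let
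$R_V(k)$ be the outgoing resolvent and put
\[
{\cal E}g(x)=\int_{S^2}e^{-ikx\cdot y}g(y)\,dy,\qquad
u_V(g)={\cal E}g-R_V(k)V{\cal E}g .
\]
Then $u_V(g)$ is $2\pi/(ik)$ times the solution (\ref{int.1}). For large
$k$,
\begin{equation}\label{sm.1}
\|\langle x\rangle^{-1}{\cal E}\|+
\|\langle x\rangle^{-1}R_V(k)\langle x\rangle^{-1}\|\le \frac Ck,\qquad
\|\langle x\rangle^{-1}(u_V(g)-{\cal E}g)\|\le \frac{C\|g\|}{k^2}.
\end{equation}
For two potentials $V,V'$ which are $\OO(\langle x\rangle^{-2})$,
\begin{equation}\label{sm.2}
\langle g',(S_V-S_{V'})g\rangle=\frac k{8\pi^2i}\int(V-V')\,u_V(g)\,
u_{V'}(g')\,dx .
\end{equation}
Taking $V'=0$, we see that
\begin{equation}\label{sm.3}
\|S(k)-{\cal P}\|\le C/k .
\end{equation}

Outside $B$ we write solutions of $(-\Delta+V-k^2)u=0$ in the form
\begin{equation}\label{sm.4}
u=\sqrt{\frac{\pi k}{2r}}\sum_i\big(g_iJ_{\nu_i}(kr)+h_iH_{\nu_i}(kr)\big)
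Y_i(y),
\end{equation}
and we identify $(g_i)$ with $g=\sum g_iY_i$.

\begin{prop}\label{sm1}
There is a meromorphic family $T(k)$, $k\in\LL$, of smoothing operators with
the following property. For $k$ outside a discrete set and $g\in L^2$, the
equation has a unique solution on $\R^3$ of the form (\ref{sm.4}), and
$h=T(k)g$. For $k>0$,
\begin{equation}\label{sm.5}
S(k)=-\zeta\,(1+2T(k))\,\zeta .
\end{equation}
For all $k>0$ outside a countable set and all $m\in\Z$, the operator
$1+\beta T(k)$ is invertible and
\begin{equation}\label{sm.6}
T(ke^{2\pi im})=t\,T(k)\,\big(1+\beta T(k)\big)^{-1}\,t .
\end{equation}
\end{prop}
\begin{proof}
Let $\Lambda=\Lambda(k^2):H^{1/2}\to H^{-1/2}$ be the Dirichlet-to-Neumann
map of $-\Delta+V-k^2$ in $B$. It is meromorphic with poles of finite rank,
and it differs by a compact operator from the map $\Lambda_0\ge0$ of the
Laplacian. Let ${\cal J},{\cal H}$ be the diagonal operators whose entries
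are the values at $r=1$ of $r^{-1/2}J_{\nu_i}(kr)$ and
$r^{-1/2}H_{\nu_i}(kr)$. Define ${\cal J}',{\cal H}'$ in the same way from
the $r$-derivatives. The function (\ref{sm.4}) extends to a solution in $B$
precisely when
\[
\big(\Lambda-{\cal H}'{\cal H}^{-1}\big){\cal H}h=({\cal J}'-\Lambda{\cal J})g.
\]
By (\ref{he.5}), $\Lambda-{\cal H}'{\cal H}^{-1}$ is the sum of the coercive
operator $\Lambda_0+\sqrt A$ and a compact meromorphic family with poles of
finite rank. It is injective when $k>0$ is not a pole, since $\Lambda$ is
then symmetric and the entries of ${\cal H}'{\cal H}^{-1}$ have positive
imaginary part. By the meromorphic Fredholm theorem \cite[App.~C]{DZ}, its
inverse is meromorphic on $\LL$. We put
\[
T={\cal H}^{-1}\big(\Lambda-{\cal H}'{\cal H}^{-1}\big)^{-1}
({\cal J}'-\Lambda{\cal J}),
\]
which is smoothing by (\ref{he.5}). Formula (\ref{sm.5}) follows by
projecting (\ref{int.1}) onto $Y_i$ and using (\ref{he.4}).

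Now let $k>0$ be such that no $ke^{2\pi im}$ belongs to the exceptional set.
The equation is the same at $k$ and at $ke^{2\pi im}$. By (\ref{he.3}), the
solution with coefficients $(g,Tg)$ at $k$ has the coefficients
$\big(t^{-1}(1+\beta T)g,\ tTg\big)$ at $ke^{2\pi im}$, up to a common sign.
Hence
\[
T(ke^{2\pi im})\,t^{-1}(1+\beta T)=tT .
\]
If $(1+\beta T)g=0$, this gives $Tg=0$ and therefore $g=0$. Since $\beta$ is
bounded and $T$ is compact, $1+\beta T$ is invertible and we get
(\ref{sm.6}).
\end{proof}

With $v=\zeta\delta_p$ and $v'=\zeta\delta_{p'}$, we get from (\ref{int.2})
and (\ref{sm.5}) that
\begin{equation}\label{sm.7}
\Phi(k):=\frac{ik}{2\pi}f(k,\theta,\omega)=\sigma-2\langle v,T(k)v'\rangle .
\end{equation}
This function is meromorphic on $\LL$, so it is determined by its
restriction to $E$. Likewise $|f|$ on $E$ determines the meromorphic
function $\Phi\Phi^*$, where $\Phi^*(k)=\overline{\Phi(\bar k)}$. Notice
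also that $T(k)$ is symmetric for $k>0$, since $S(k)$ is.

\section{End of the proof of the main result}\label{ep}

Let $a$ be non-resonant. Then no $\nu_i$ lies in $\frac12\Z$, and $b$ is
bounded. Since $a$ is even and the spectrum of $A$ is simple,
${\cal P}Y_i=\pm Y_i$. By (\ref{sm.3}) and (\ref{sm.5}), $T(k)$ converges in
norm as $k\to+\infty$ to the diagonal operator
\begin{equation}\label{ep.1}
T_\infty=-\tfrac12(1+\bar\zeta^{\,2}{\cal P}),
\end{equation}
which is therefore compact. The entries of $1-bT_\infty$ are
$(e^{i\pi\nu_i}\pm i)/(2i\sin\pi\nu_i)\ne0$. Thus $1-bT_\infty$ is
invertible, and so is $1-bT(k)$ for large $k$.

Fix a large $k>0$ outside the countable sets of Proposition \ref{sm1} for
$V_1$ and $V_2$. For either potential, put
\begin{equation}\label{ep.2}
K=T(1-bT)^{-1}=T+T(1-bT)^{-1}bT .
\end{equation}
This operator is symmetric and smoothing. By (\ref{he.1}), the solutions
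(\ref{sm.4}) are those of the form
\[
\sqrt{\frac{\pi k}{2r}}\sum_i\Big(x_iJ_{\nu_i}(kr)+
\frac{(Kx)_i}{i\sin\pi\nu_i}J_{-\nu_i}(kr)\Big)Y_i,\qquad x\in L^2 .
\]
The complex conjugate of a solution is a solution, so {\sl the matrix
elements $K_{ij}$ are purely imaginary}.

We have $1+\beta T=(1+bt^2K)(1-bT)$. Hence (\ref{sm.6}) and (\ref{sm.7})
give
\begin{equation}\label{ep.3}
\Phi(ke^{2\pi im})=F(t),\qquad
F(t):=\sigma-2\big\langle tv,\,K(1+bt^2K)^{-1}tv'\big\rangle ,
\end{equation}
at $t=(e^{2\pi im\nu_i})_{i\ge1}$. We now let $t=(t_i)$ vary in the infinite
product $\Pi$ of closed unit discs, which is compact in the product
topology. Put $D(t)=\det(1+bt^2K)$.

\begin{lemma}\label{ep1}
The functions $D$ and $DF$ extend to continuous functions on $\Pi$ which are
polynomials in each variable $t_i$ separately.
\end{lemma}
\begin{proof}
Choose $N$ so that $w=A^{-N}v$ and $w'=A^{-N}v'$ are in $L^2$. The operator
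$\widetilde K=A^NKA^N$ is of trace class. With
$X(t)=bt^2A^{-2N}\widetilde K$ we have $D=\det(1+X)$, and the bracket in
(\ref{ep.3}) equals $\langle\widetilde Ktw,(1+X)^{-1}tw'\rangle$. The
formula for the determinant of a rank one perturbation gives
\[
DF=\sigma D-2\Big(\det\big(1+X+tw'\otimes\widetilde Ktw\big)-D\Big).
\]
Convergence in $\Pi$ implies bounded strong convergence of the diagonal
operators $t$. Hence the operators in these determinants are continuous in
trace norm. The dependence on one $t_i$ is polynomial and of finite rank.
\end{proof}

Use the subscripts $1,2$ for the two potentials, and write
$F^*(t)=\overline{F(\bar t\,)}$ and similarly for $D$. Then
$\Phi^*(ke^{2\pi im})=F^*(t)$. In the two cases of Theorem \ref{int2} we
consider respectively
\[
W=D_1D_2(F_1-F_2),\qquad W=D_1D_1^*D_2D_2^*\,(F_1F_1^*-F_2F_2^*).
\]
By the remarks after (\ref{sm.7}), $W$ vanishes at the points
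$(e^{2\pi im\nu_i})_i$, $m\in\Z$. By Kronecker's theorem these points are
dense in the infinite torus $\{|t_i|=1 \hbox{ for all } i\}$, so $W$
vanishes there. Since $W$ is a polynomial in each variable, it still
vanishes when finitely many coordinates are moved into the unit disc. Such
points are dense in $\Pi$, and we conclude that $W\equiv0$.

Let $t_i,t_j$ be small and let the other coordinates be $0$. Then $D$ is
close to $1$, and
\[
F(t)=\sigma-2\sum_{l,l'\in\{i,j\}}t_lt_{l'}\,\zeta_l\zeta_{l'}K_{ll'}
Y_l(p)Y_{l'}(p')+\OO(|t|^4).
\]
Let $\delta_{ij}\in i\R$ denote the matrix elements of $K_1-K_2$. We compare
the coefficients of $t_it_j$, allowing $i=j$.

In case 1) we get $c_{ij}\delta_{ij}=0$. Hence $K_1=K_2$ by (\ref{int.6}).

In case 2) we use that $i\zeta_i\zeta_j=e^{-i\pi(\nu_i+\nu_j)/2}$ and that
$\delta_{ij}$ is imaginary. We get
\begin{equation}\label{ep.4}
c_{ij}\,\delta_{ij}\,
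\Re\big(\bar\sigma\,e^{-i\pi(\nu_i+\nu_j)/2}\big)=0 .
\end{equation}
As $\sigma\ne0$, the last factor vanishes for at most one unordered pair
$(i,j)$. Indeed, two such pairs would give
$\nu_i+\nu_j-\nu_{i'}-\nu_{j'}\in2\Z$, contrary to Definition \ref{int1}.

In both cases $K_1-K_2$ has rank at most $2$. Since
\[
T_1-T_2=(1+K_1b)^{-1}(K_1-K_2)(1+bK_2)^{-1},
\]
the same is true of $S_1(k)-S_2(k)$. This holds for arbitrarily large $k$.
The theorem then follows from a variant of the argument in \cite{Fa}.

\begin{lemma}\label{ep2}
If $S_1(k)-S_2(k)$ has rank $\le2$ for a sequence $k\to+\infty$, then
$V_1=V_2$.
\end{lemma}
\begin{proof}
Put $q=V_1-V_2$ and fix $\xi\in\R^3$. Choose three distinct unit vectors
$e_1,e_2,e_3$ orthogonal to $\xi$, and put
\[
y_l^\pm=\pm\Big(1-\frac{|\xi|^2}{4k^2}\Big)^{1/2}e_l+\frac\xi{2k}\in S^2 .
\]
Let $g_l^\pm$ be the characteristic function of the cap of radius $k^{-3/2}$
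around $y_l^\pm$, normalized to have integral $1$. Then
$\|g_l^\pm\|=\OO(k^{3/2})$, and (\ref{sm.1}) gives, for either potential,
\[
u_V(g_l^\pm)=e^{-ikx\cdot y_l^\pm}+\OO(k^{-1/2})\quad\hbox{in }L^2(B).
\]
By (\ref{sm.2}), the $3\times3$ matrix with entries
$\int q\,u_{V_1}(g_l^+)u_{V_2}(g_{l'}^-)\,dx$ is singular. By the
Riemann--Lebesgue lemma it tends to $\widehat q(\xi)$ times the identity.
Hence $\widehat q(\xi)=0$.
\end{proof}

\section{Isotropic tails at high energy}\label{is}

We turn to Theorem \ref{int5}. The eigenspaces of $A$ are now the spaces of
spherical harmonics, and we index diagonal operators by the degree $\ell$:
\[
\nu_\ell=\ell+\tfrac12+\epsilon_\ell,\qquad
\epsilon_\ell=\sqrt{(\ell+\tfrac12)^2+a}-(\ell+\tfrac12).
\]
These numbers may be rationally dependent. We replace Kronecker's theorem by
estimates for large $k$ that are uniform in $m$. In this section and the
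next, $k$ is large and outside the countable sets of Proposition \ref{sm1},
and all constants are independent of $k$ and $m$.

We compare with the radial potential $V_0=a|x|^{-2}1_{|x|>1}$. For
$\alpha=1,2$ let $q_\alpha=V_\alpha|_B$, and put
$q=q_1-q_2\in C_0^\infty(B)$. Let $G=1_BR_{V_0}(k)1_B$. Let $\Psi g$ be the
restriction to $B$ of the solution (\ref{sm.4}) for $V_0$. By (\ref{he.4}),
$\Psi g=u_{V_0}\big(-\frac{ik}{4\pi}\bar\zeta g\big)$. From (\ref{sm.1}),
(\ref{sm.2}), (\ref{sm.5}) and the resolvent identity we get
\begin{equation}\label{is.1}
T_\alpha-T_0=\frac1{ik}\Psi^{\rm t}q_\alpha(1+Gq_\alpha)^{-1}\Psi,\qquad
\|\Psi\|\le C,\quad \|G\|\le \frac Ck .
\end{equation}
If $Y$ has degree $\ell$, then $\Psi Y=r^{-1}\varphi_\ell(r)Y$, where
$\varphi_\ell$ is a regular solution of the radial equation. By
(\ref{sm.1}), $\|\varphi_\ell\|_{L^2(0,3/2)}\le C$ and
\begin{equation}\label{is.2}
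\varphi_\ell(r)=e^{i\pi\epsilon_\ell/2}\sqrt{\pi kr/2}\,J_{\ell+1/2}(kr)
+\OO(k^{-1})\quad\hbox{in }L^2(0,1).
\end{equation}
For $\ell\ge2k$, the real and positive multiple $\varphi$ of $\varphi_\ell$
satisfies $\varphi''\ge(\ell/3)^2\varphi$ on $]0,3/2[$. Hence
$\|\varphi_\ell\|_{L^2(0,1)}\le Ce^{-\ell/C}$ for such $\ell$.

\begin{lemma}\label{is1}
The diagonal operator $\tau=(1+\beta T_0)^{-1}$ satisfies
\[
|\tau_\ell-1|\le C(\langle\ell\rangle^{-1}+k^{-1}),\qquad
|\beta_\ell\tau_\ell|\le C .
\]
\end{lemma}
\begin{proof}
By (\ref{sm.3}) and (\ref{ep.1}), $T_0=T_\infty+\OO(1/k)$ with
$T_{\infty,\ell}=(e^{i\pi\epsilon_\ell}-1)/2$. For large $\ell$ we have
$|\beta_\ell|\le C$ and $\epsilon_\ell=\OO(1/\ell)$, and the lemma is clear.
For each remaining $\ell$ it is enough to show that
$|1+\beta T_\infty|\ge(1+|\beta|)/C$. If $\nu_\ell\notin\Z$, then $\beta$ is
bounded and
\[
1+\beta T_\infty=\frac{(1+e^{i\pi\epsilon})-t^2(1-e^{-i\pi\epsilon})}
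{2\cos\pi\epsilon}.
\]
The two terms in the numerator have different moduli, because
$\cos\pi\epsilon\ne0$. If $\nu_\ell\in\Z$, then $\beta=4m$ and
$1+\beta T_\infty=1-2m\pm2im$.
\end{proof}

With $T'=T_\alpha-T_0$, formula (\ref{sm.6}) gives
\[
(T_\alpha-T_0)(ke^{2\pi im})=t\tau\,T'(1+\tau\beta T')^{-1}\,\tau t .
\]
Inserting (\ref{is.1}), we find that this equals
\begin{equation}\label{is.3}
\frac1{ik}\,t\tau\,\Psi^{\rm t}q_\alpha(1+G_mq_\alpha)^{-1}\Psi\,\tau t,
\qquad G_m=G+\frac1{ik}\Psi\tau\beta\Psi^{\rm t}.
\end{equation}
The operator $G_m$ commutes with rotations, and $\|G_m\|\le C/k$. Thus the
Born series converges on all the sheets, at the same rate.

Let $Z_\ell^p(y)=\frac{2\ell+1}{4\pi}P_\ell(y\cdot p)$ and put
\[
\psi_\ell=\zeta_\ell\,\frac{\varphi_\ell(r)}{kr}Z_\ell^p(y),\qquad
\psi'_\ell=\zeta_\ell\,\frac{\varphi_\ell(r)}{kr}Z_\ell^{p'}(y),\qquad
M_{\ell\ell'}=\int_Bq\,\psi_\ell\,\psi'_{\ell'}\,dx .
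\]
The norm $d_\ell$ of $\psi_\ell$ and $\psi'_\ell$ in $L^2(B)$ is at most
$C\langle\ell\rangle^{1/2}/k$, and at most $Ce^{-\ell/C}$ when $\ell\ge2k$.
In particular $\sum d_\ell^2\le C$. Let $\gamma\in[0,\pi[$ be the angle
between $p$ and $p'$. Put $\rho_\ell=1$ if $\gamma=0$, and
$\rho_\ell=\langle\ell\rangle^{-1/4}$ if $\gamma>0$.

\begin{lemma}\label{is2}
Let $\chi,\chi'\in C^\infty(\overline B)$, and let $Q$ be a bounded operator
on $L^2(B)$ which commutes with rotations. Then for every $N$,
\[
\big|\langle\chi\psi_\ell,Q\chi'\psi'_{\ell'}\rangle\big|\le
C_N\|Q\|\,\rho_\ell\,\langle\ell-\ell'\rangle^{-N}d_\ell\,d_{\ell'} .
\]
\end{lemma}
\begin{proof}
Let $\Pi_n$ be the projection onto degree $n$ in $y$. Approximating
$\chi(r\,\cdot)$ by polynomials of degree $<|n-\ell|$, we see that
$\|\Pi_n\chi\Pi_\ell\|\le C_N\langle n-\ell\rangle^{-N}$. Since $Q$ commutes
with $\Pi_n$, this settles the case $\gamma=0$.

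Let $\gamma>0$. Write $w=\Pi_n(\chi\psi_\ell)=\sum_\mu w_\mu(r)Y_n^\mu(y)$,
using the standard basis with polar axis $p$. The generator $L$ of the
rotations around $p$ annihilates $\psi_\ell$, so
$Lw=\Pi_n((L\chi)\psi_\ell)$. Hence
\[
\sum_\mu\|w_\mu\|\le C(\|w\|+\|Lw\|)\le C_N\langle n-\ell\rangle^{-N}d_\ell .
\]
We do the same for $\chi'\psi'_{\ell'}$, with polar axis $p'$. On the range
of $\Pi_n$, $Q$ acts in the radial variable only. The pairings of the two
bases are matrix coefficients of a rotation by the angle $\gamma$ in the
representation of dimension $2n+1$. By \cite[Theorem 2.1]{HS} they are
bounded by $C(\sin\gamma)^{-1/2}(2n+1)^{-1/4}$, with an absolute constant
$C$. It remains to sum over $n$.
\end{proof}

\begin{prop}\label{is3}
Under the assumptions of Theorem \ref{int5}, let $j\ge0$ be an integer and
let $0<s_1<s_2$. Then
\begin{equation}\label{is.4}
\sum_{s_1k\le\ell\le s_2k}|M_{\ell,\ell+j}+M_{\ell+j,\ell}|^2\le
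C\rho_k^2\,k^{-2}.
\end{equation}
\end{prop}
\begin{proof}
Put $\psi=\sum t_\ell\tau_\ell\psi_\ell$ and
$\psi'=\sum t_\ell\tau_\ell\psi'_\ell$. Both are bounded in $L^2(B)$. We
have $\Phi_1=\Phi_2$ on $\LL$, so (\ref{sm.7}) and (\ref{is.3}) give
\[
\langle\psi,q\psi'\rangle=\langle q_1\psi,G_mq_1\psi'\rangle
-\langle q_2\psi,G_mq_2\psi'\rangle+\OO(k^{-2}).
\]
By Lemma \ref{is2}, the right hand side is
\[
\OO(k^{-1})\sum\rho_\ell d_\ell^2+\OO(k^{-2})=\OO(\rho_k/k).
\]
Choose $\ell_0$ so that $|\epsilon_\ell|<1/4$ for $\ell\ge\ell_0$. On the
left hand side we replace $\tau_\ell$ by $1$ for $\ell\ge\ell_0$, and by $0$
otherwise. By Lemmas \ref{is1} and \ref{is2}, the error is
\[
\OO(1)\sum\rho_\ell d_\ell^2(\langle\ell\rangle^{-1}+k^{-1})=\OO(\rho_k/k).
\]
Thus
\begin{equation}\label{is.5}
\Big|\sum_{n,n'\ge\ell_0}M_{nn'}\,e^{2\pi im(\epsilon_n+\epsilon_{n'})}\Big|
\le C\rho_k/k,\qquad m\in\Z .
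\end{equation}
The series converges absolutely, and its frequencies lie in
$]-\frac12,\frac12[$. Taking the mean square in $m$, we get
\begin{equation}\label{is.6}
\sum_\lambda\Big|\sum_{\epsilon_n+\epsilon_{n'}=\lambda}M_{nn'}\Big|^2\le
C\rho_k^2\,k^{-2}.
\end{equation}

View $\epsilon_\ell$ as a function of the real variable $\ell$. Since
$a\ne0$, it has constant sign, and its modulus is strictly decreasing and
strictly convex. Moreover $|\epsilon'|\asymp\ell^{-2}$ and
$|\epsilon''|\asymp\ell^{-3}$ for large $\ell$. In particular the numbers
$\lambda_\ell=\epsilon_\ell+\epsilon_{\ell+j}$ are distinct.

Suppose that $\epsilon_n+\epsilon_{n'}=\lambda_\ell$ with $n\le n'$. By
monotonicity the intervals $[n,n']$ and $[\ell,\ell+j]$ meet. If
$n'-n\le c\sqrt\ell$, Taylor's formula at $\ell$ gives
\[
|n+n'-2\ell-j|\le C(c^2\ell+j^2)/\ell .
\]
For $c$ small and $\ell$ large this forces $n+n'=2\ell+j$, and then
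$(n,n')=(\ell,\ell+j)$ by strict convexity. All other pairs with frequency
$\lambda_\ell$ therefore satisfy $|n-n'|>c\sqrt\ell$. By Lemma \ref{is2}
their total contribution is $\OO(k^{-\infty})$ when $\ell\asymp k$. Hence
(\ref{is.4}) follows from (\ref{is.6}).
\end{proof}

\section{Proof of Theorem \ref{int5}}\label{ra}

It remains to find the asymptotics of the terms in (\ref{is.4}). Take a
plane through $0$ containing $p$ and $p'$. In this plane we use polar
coordinates $(r,\phi)$ in which $p,p'$ have the angles $\pm\gamma/2$. The
restriction $\widetilde q$ of $q^\sharp$ to the plane is smooth, compactly
supported and even in $\phi$. Put
\[
\widetilde q_j(r)=\frac1{2\pi}\int_0^{2\pi}\widetilde q(r,\phi)\cos j\phi\,
d\phi .
\]
Let $e_\ell$ and $e'_\ell$ be $Z_\ell^p$ and $Z_\ell^{p'}$, normalized in
$L^2(S^2)$. Put $\kappa_\ell=\eta_\ell=1$ if $\gamma=0$. If $\gamma>0$, put
\[
\kappa_\ell=\Big(\frac2{\pi\ell\sin\gamma}\Big)^{1/2},\qquad
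\eta_\ell=\cos\Big(\big(\ell+\tfrac{j+1}2\big)\gamma-\frac\pi4\Big).
\]

\begin{lemma}\label{ra1}
For fixed $j$ and $\ell\to\infty$, we have, uniformly for $0\le r\le1$,
\begin{equation}\label{ra.1}
\int_{S^2}q(ry)\,(e_\ell e'_{\ell+j}+e_{\ell+j}e'_\ell)\,dy
=2\kappa_\ell\big(\eta_\ell\,\widetilde q_j(r)+o(1)\big).
\end{equation}
\end{lemma}
\begin{proof}
The second factor of the integrand is $\Gamma$-invariant, so we may replace
$q$ by $q^\sharp$. By Whitney's theorem on even functions \cite{Wh},
$q^\sharp(ry)$ is a smooth function of $(r,y\cdot p,y\cdot p')$. We expand it
in the products
\[
U_{nn'}(y)=C_n(y\cdot p)\,C_{n'}(y\cdot p')
\]
of Chebyshev polynomials, $C_n(\cos\phi)=\cos n\phi$. The coefficients
decrease rapidly, uniformly in $r$.

The function $C_n(y\cdot p)e_\ell$ has norm $\le1$ and is a combination of
the $e_l$ with $|l-\ell|\le n$. By the three term recurrence, for fixed $n$
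its coefficients differ by $\OO(1/\ell)$ from those of
$\frac12(e_{\ell+n}+e_{\ell-n})$. Moreover
$\langle e_l,e'_{l'}\rangle$ is $P_l(\cos\gamma)$ if $l=l'$ and $0$
otherwise. Here $P_l(1)=1$, and for $\gamma>0$ Laplace's formula says that
\[
P_l(\cos\gamma)=\kappa_l\Big(\cos\big((l+\tfrac12)\gamma-\tfrac\pi4\big)
+\OO(1/l)\Big).
\]
It follows first that the integral in (\ref{ra.1}), with $U_{nn'}$ in place
of $q$, is $\OO(1)(1+n+n')\kappa_\ell$. So it suffices to consider one fixed
$U_{nn'}$. Adding the two terms, we find for it the value
\[
2\kappa_\ell\Big(\frac{\eta_\ell}4
\sum_{\substack{\varsigma,\varsigma'=\pm1\\ \varsigma'n'-\varsigma n=j}}
\cos\frac{(\varsigma n+\varsigma'n')\gamma}2+o(1)\Big).
\]
One quarter of the sum equals the mean value over $\phi$ of
\[
\cos n(\phi-\tfrac\gamma2)\,\cos n'(\phi+\tfrac\gamma2)\,\cos j\phi ,
\]
which gives the lemma.
\end{proof}

Let ${\cal R}\widetilde q(s,\phi)$ be the integral of $\widetilde q$ over
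the line with normal angle $\phi$ and signed distance $s$ from the origin.
Put
\[
R_j(s)=\frac1{4\pi}\int_0^{2\pi}{\cal R}\widetilde q(s,\phi)\cos j\phi\,
d\phi\ \in C_0^\infty(\R).
\]
As in \cite{Co}, for $s>0$ we have
\begin{equation}\label{ra.2}
R_j(s)=\int_0^\infty\widetilde q_j\big(\sqrt{s^2+z^2}\big)
\cos\big(j\arctan(z/s)\big)\,dz .
\end{equation}

\begin{lemma}\label{ra2}
Uniformly for $s_1\le\ell/k\le s_2$, as $k\to\infty$,
\[
\int_0^1\varphi_\ell\,\varphi_{\ell+j}\,\widetilde q_j\,dr=
\tfrac12R_j(\ell/k)+o(1).
\]
\end{lemma}
\begin{proof}
Put $n=2\ell+j+1$. Neumann's product formula \cite[10.9.26]{DLMF} reads
\[
\frac{\pi}2J_{\ell+1/2}(kr)J_{\ell+j+1/2}(kr)=
\int_0^{\pi/2}J_n(2kr\cos\phi)\cos j\phi\,d\phi .
\]
We use it together with (\ref{is.2}) and (\ref{ra.2}), with
$(s,z)=(r\cos\phi,r\sin\phi)$. Up to $\OO(1/k)$, the integral in the lemma
becomes
\[
k\int_0^\infty J_n(2ks)R_j(s)\,ds .
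\]
For $s\le s_1/2$ we have $|J_n(2ks)|\le(ks)^n/n!\le(e/4)^n$. We may therefore
replace $R_j$ by a function $R\in C_0^\infty(]0,\infty[)$ which agrees with
it for $s\ge s_1/2$. Bessel's integral for $J_n$ then gives
\[
2k\int J_n(2ks)R(s)\,ds=\frac1{2\pi}\int_{-\pi/2}^{3\pi/2}e^{-inu}\,2k\,
\widehat R(-2k\sin u)\,du .
\]
Since $\widehat R$ decreases rapidly, only small neighborhoods of $u=0$ and
$u=\pi$ matter. Taking $2k\sin u$ as the variable there, we see by Fourier
inversion that they contribute $R(n/2k)+o(1)$ and
$(-1)^nR(-n/2k)+o(1)=o(1)$.
\end{proof}

The $\varphi_\ell$ are bounded in $L^2(0,1)$, so the two lemmas give
\[
|M_{\ell,\ell+j}+M_{\ell+j,\ell}|=\frac{\ell\kappa_\ell}{2\pi k^2}
\big(|\eta_\ell R_j(\ell/k)|+o(1)\big),\qquad s_1k\le\ell\le s_2k .
\]
Suppose that $R_j$ does not vanish identically on $]0,\infty[$, and choose an
interval $[s_1,s_2]$ on which it has no zeros. The mean value of
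$\eta_\ell^2$ over the corresponding $\ell$ is $1$ if $\gamma=0$, and tends
to $1/2$ if $0<\gamma<\pi$. The left hand side of (\ref{is.4}) is therefore
at least $k^{-1}/C$ in the first case and $k^{-2}/C$ in the second. The
right hand side is $\OO(k^{-2})$ and $\OO(k^{-5/2})$ respectively. This is a
contradiction.

Thus $R_j=0$ on $]0,\infty[$ for every $j\ge0$. Since
${\cal R}\widetilde q$ is even in $\phi$, it vanishes, and so
$\widetilde q=0$. Finally, $\Gamma$ fixes every point of the line
$\R(p+p')=\R(\theta-\omega)$, so $q=q^\sharp=0$ on that line. \hfill$\Box$

\section{Proof of Proposition \ref{int3}}\label{pr}

We first show that $-\Delta_{S^2}+a$ has simple spectrum for almost every
$M$. Let $a_\ell$ be the compression of multiplication by $a$ to the
spherical harmonics of degree $\ell$. Its discriminant is a polynomial in
$M$. To see that this polynomial is not zero, take
$a=y_3^2+\varepsilon(y_1^2-y_2^2)$ and use the basis $Y_\ell^\mu$. The
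compression of $y_3^2$ is diagonal, with entries
\[
\frac{2\ell(\ell+1)-1-2\mu^2}{(2\ell-1)(2\ell+3)} .
\]
The compressions of $(y_1\pm iy_2)^2$ are non-zero multiples of the squares
of the raising and lowering operators. Hence for $\varepsilon\ne0$, $a_\ell$
splits according to the parity of $\mu$ into two Jacobi matrices with
non-zero off-diagonal entries. Each of them has simple spectrum, and the two
spectra are disjoint when $\varepsilon$ is small.

So for almost every $M$, all the $a_\ell$ have simple spectrum. For such
$M$, the eigenvalues of $-\Delta_{S^2}+\lambda a$ can be listed as analytic
functions of $\lambda\in\R$. No two of them have the same value and the same
derivative at $\lambda=0$. The spectrum is then simple for all but countably
many $\lambda$, and our first claim follows by Fubini's theorem.

Next fix $M$ with simple spectrum and $A>0$. Replacing $M$ by $M+s{\rm I}$,
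$s>-\nu_1^2$, changes $\nu_i$ into $(\nu_i^2+s)^{1/2}$ and leaves $Y_i$
unchanged. A non-trivial finite integer combination of these functions is
not constant in $s$, because it has a branch point at $s=-\nu_i^2$ for the
smallest $i$ that occurs. It therefore takes integer values for only
countably many $s$. Since $a$ is even, Fubini's theorem shows that $a$ is
non-resonant for almost every $M$.

The $Y_i$ are real-analytic. So $c_{ij}$ is an analytic function of $(p,p')$
which does not vanish identically, and the same holds for its restriction
$2Y_iY_j$ to $p=p'$. This gives the statements about admissibility.

Finally fix $p'\ne-p$ and consider
$\sigma(s)=i\,e^{-i\pi\sqrt{A+s}}(p,p')$. Let $Q$ be the orthogonal
projection onto $Y_1^\perp$, and expand $Qe^{-i\pi\sqrt{A+s}}$ in powers of
$s$ to a high order $N$. The coefficients are products of
$e^{-i\pi\sqrt A}$ with pseudodifferential operators, so their kernels are
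smooth near $(p,p')$. The remainder has the eigenvalues $\OO(\nu_i^{-N})$,
so it has a continuous kernel, which is analytic in $s>-\nu_2^2$. Thus
\[
\sigma(s)-i\,e^{-i\pi\sqrt{\nu_1^2+s}}\,Y_1(p)Y_1(p')
\]
extends analytically to $s>-\nu_2^2$. The ground state $Y_1$ has no zeros,
so $\sigma(s)$ is analytic for $s>-\nu_1^2$ and has a branch point at
$-\nu_1^2$. It therefore has only countably many zeros. A last application
of Fubini's theorem, in $(M,p,p')$ and in $(M,p)$ with $p'=p$, completes the
proof. \hfill$\Box$

\end{document}
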